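\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bm}{\mathbf m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Counting function of the poles of KdV solutions]{Counting function of the complex poles of solutions of the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entire function $\det(I+K(z))$, where $K(z)$ is a Marchenko operator with a cubic phase and a large parameter. If the reflection coefficient is a non-degenerate quotient of entire functions of subexponential size, we prove that the zeros of the determinant have a limit distribution which does not depend on that coefficient, and we compute it.

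We deduce a Weyl law for the Korteweg--de Vries equation. For every non-zero real initial datum in $L^2$ which has compact support, or decays faster than $e^{-M|x|^{3/2}}$ for all $M$, the solution at time $t>0$ has $(c_0+o(1))R^3/t$ poles in the disc $|x|\leq R$ as $R\to\infty$. The constant $c_0>0$ is absolute, and the limit density of the poles is given by an elliptic integral.
\end{abstract}

\maketitle

\section{Introduction}

The solutions produced by the inverse scattering method are logarithmic derivatives of Fredholm determinants (see \cite{Dy}, \cite{GGKM}). When the operator $K(x)$ under the determinant depends holomorphically on the space variable, the solution is meromorphic. Its poles are the characteristic values of $I+K(\cdot)$, that is, the points where this operator is not invertible. Counting the complex singularities of a nonlinear wave is thus a spectral problem of the same kind as counting resonances.

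We treat this problem for the Korteweg--de Vries equation
\begin{equation}\label{kdv}
\partial_t u-6u\,\partial_x u+\partial_x^3u=0,\qquad u(\cdot,0)=q,
\end{equation}
where $q$ is real and
\begin{equation}\label{decay}
e^{M|x|^{3/2}}q\in L^2(\R)\qquad\text{for every } M>0 .
\end{equation}
Compactly supported functions and Gaussians are examples. Tarama \cite{Ta} showed that fast decay of $q$ makes the solution real analytic in $x$ for $t>0$, and Rybkin \cite{Ry1}, \cite{Ry2} proved that it then extends meromorphically to the whole plane. These results do not give the number or the distribution of the poles.

The idea of describing solutions of \eqref{kdv} by their poles goes back to Kruskal \cite{Kr}. It has been carried out for rational and elliptic solutions \cite{AMM} and for interacting solitons \cite{BW}, and it has been explored numerically \cite{We}. The closest results to ours concern the self-similar solutions, which come from the second Painlev\'e equation \cite{AS}. Their poles form a slowly varying lattice, found by Boutroux \cite{Bo} and analyzed by isomonodromic methods in \cite{FIKN}, \cite{Ki}. None of these special solutions has initial data in the class \eqref{decay}. We know of no earlier result giving even the order of magnitude of the number of poles for a non-zero $q$ in this class.

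We prove that, for every $q\neq0$ satisfying \eqref{decay} and every $t>0$,
\begin{equation}\label{weyl}
\#\{\text{poles of }u(\cdot,t)\text{ in }|x|\leq R\}=(c_0+o(1))\frac{R^3}{t},\qquad R\to+\infty,
\end{equation}
where $c_0>0$ is an absolute constant. The poles fill the sector $|\arg x|>\pi/3$, with an explicit density which is also independent of $q$ (see Theorem \ref{main}). No smoothness, smallness or genericity is required.

The upper bound $\cO(R^3)$ is a singular value estimate. The difficulty is to bound the determinant from below, since $K(x)$ is exponentially large and far from normal. Moreover, under \eqref{decay} the reflection coefficient need not have an asymptotic form, and we have no control on the position of its complex zeros. We write the determinant as a product of $\cO(R^{3/2})$ relative determinants of rank one. Each factor is bounded from below by bounding its inverse from above, a device familiar in resonance counting (see e.g. \cite[Section 4]{BBR}). The factors are values of solutions of a Schr\"odinger equation in the complex variable $x$, and this equation yields an a priori estimate. Their exact exponential size then follows from the potential-theoretic form of Nevanlinna's second main theorem due to Eremenko and Sodin \cite{ES}. A comparable insensitivity to subexponential factors is known for polynomials orthogonal with complex weights \cite{GR}, \cite{Sta}.

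Section \ref{s2} contains the identities satisfied by the determinants and the results of potential theory that we use. The abstract results are stated in Section \ref{s3}. Theorem \ref{univ}, which gives the existence of a universal limit, is proved in Section \ref{s4}. Theorem \ref{ident}, which identifies this limit, is proved in Section \ref{s5}. We derive \eqref{weyl} in Section \ref{s6}, and we show by examples in Section \ref{s7} that the non-degeneracy assumptions are needed.

\section{Determinants of Marchenko operators}\label{s2}

We write $\check f(k)=f(-k)$. The Lebesgue measure of $\C$ is denoted by $dA$, and the Wirtinger derivatives by $\partial,\bar\partial$. Let $\Gamma$ be the union of the half-lines $i+e^{5i\pi/6}\R_+$ and $i+e^{i\pi/6}\R_+$, oriented from left to right. On $\Gamma$ we have $\im p\geq\max(1,|p|/2)$. Put
\[
\beta_k(p)=\frac{k-p}{k+p},\qquad k_0=\frac i2,\qquad \beta=\beta_{k_0}.
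\]
Then $|\beta|\leq1$ in the upper half-plane, and $|\beta(p)|\leq e^{-c/|p|}$ on $\Gamma$.

Let $w$ be continuous on $\Gamma$ with
\begin{equation}\label{wdec}
w(p)=\cO(e^{-c|p|^3})\qquad\text{for some }c>0,
\end{equation}
and define on $L^2(\Gamma)$ the operator
\[
(Kf)(k)=\frac{i}{2\pi}\int_\Gamma\frac{w(p)f(p)}{k+p}\,dp .
\]
Since $1-\beta(k)\beta(p)=2k_0(k+p)(k_0+k)^{-1}(k_0+p)^{-1}$, the kernel $(1-\beta(k)^l\beta(p)^l)/(k+p)$ has rank at most $l$. Hence the singular values of $K$ satisfy
\begin{equation}\label{sing}
s_{l+1}(K)\leq C\|\beta^lw\|_{L^2(\Gamma)},\qquad l\geq0 .
\end{equation}
In particular $K$ is of trace class, and we set
\begin{equation}\label{series}
\tau[w]:=\det(I+K)=\sum_{N\geq0}\frac1{N!}\Big(\frac i{2\pi}\Big)^N\int_{\Gamma^N}\det\Big(\frac1{p_l+p_{l'}}\Big)_{l,l'}\prod_{l=1}^Nw(p_l)\,dp_l .
\end{equation}
If $\tau[w]\neq0$, there is a unique bounded function $m$ on $\Gamma$ such that
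\begin{equation}\label{glm}
m(k)=1+\frac1{2\pi i}\int_\Gamma\frac{w(p)m(p)}{k+p}\,dp .
\end{equation}
The right hand side extends $m$ to a holomorphic function on $\C\setminus(-\Gamma)$.

Equation \eqref{glm} is the Marchenko equation in the form given in \cite{FA}, and part $i)$ below is Sato's formula (see \cite{SW}). We include the proofs in order to fix the normalizations.

\begin{proposition}\label{alg}
$i)$ If $\tau[w]\neq0$ and $k\notin-\Gamma$, then $\tau[\beta_kw]=m(k)\,\tau[w]$.

$ii)$ Let $n>0$ and $w(p)=w_0(p)e^{2inzp}$, where $w_0$ satisfies \eqref{wdec}. Then $\tau=\tau[w]$ is entire in $z$. Away from its zeros, $m=1+m_1/k+\cO(k^{-2})$ as $k\to i\infty$, with $m_1=\frac in\partial_z\log\tau$, and $\psi=e^{inkz}m$ solves
\begin{equation}\label{schr}
\partial_z^2\psi=(u-n^2k^2)\psi,\qquad u:=-2\partial_z^2\log\tau .
\end{equation}

$iii)$ Suppose moreover that $w_0$ is holomorphic for $\im p>1/4$ and satisfies \eqref{wdec} on $\Gamma+i[-1/2,L]$ for every $L>0$. Then the restriction of $m$ to the region above $-\Gamma$ extends to an entire function $\widehat m$. With
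\[
\bm=(m,\ ikm+n^{-1}\partial_zm),\qquad\widehat\bm=(\widehat m,\ ik\widehat m+n^{-1}\partial_z\widehat m),
\]
we have
\begin{gather}
\det\big(\widehat\bm(k),\widehat\bm(-k)\big)=-2ik,\qquad k\in\C,\label{wr}\\
\bm(-k)=\widehat\bm(-k)+w(k)\widehat\bm(k)\qquad\text{for $k$ above }\Gamma .\label{jump}
\end{gather}
Furthermore, $m$ has an asymptotic expansion in powers of $1/k$, uniformly in $\C\setminus(-\Gamma)$, which can be differentiated in $k$ and $z$.
\end{proposition}

\begin{proof}
$i)$ We have
\[
\frac{\beta_k(p)}{p'+p}=\frac{k+p'}{k+p}\Big(\frac1{p'+p}-\frac1{k+p'}\Big),
\]
and the factor $(k+p')/(k+p)$ cancels in the determinants in \eqref{series}. So $\tau[\beta_kw]$ is the determinant of a rank one perturbation of $I+K$, and
\[
\frac{\tau[\beta_kw]}{\tau[w]}=1+\frac1{2\pi i}\int_\Gamma w\cdot(I+K)^{-1}\Big(\frac1{k+\cdot}\Big)dp .
\]
As $K$ is symmetric for the bilinear form $\int_\Gamma wfg\,dp$ and $(I+K)m=1$, this equals $m(k)$.

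$ii)$ The value of $m_1$ follows from $i)$ as $k\to i\infty$, because $\beta_k(p)=1-2p/k+\cO(|p/k|^2)$ and $\partial_zw=2inp\,w$. Put $D_k=\partial_z^2+2ink\,\partial_z$. Then
\[
D_k\big(w(p)m(p)\big)=w(p)D_pm(p)+2in(k+p)\,\partial_z\big(w(p)m(p)\big).
\]
Thus $D_km(k)$ is a bounded solution of \eqref{glm} with the constant $1$ replaced by $2in\,\partial_zm_1=u$. By uniqueness $D_km=um$, which is \eqref{schr}.

$iii)$ The continuation is obtained by moving $\Gamma$ to $\Gamma+iL$ in \eqref{glm}. For $k$ above $\Gamma$, the residue theorem gives
\[
e^{-inkz}m(-k)=e^{-inkz}\widehat m(-k)+w_0(k)e^{inkz}\widehat m(k).
\]
This identity and its $z$-derivative are \eqref{jump}. For $|\im k|<1$, the left hand side of \eqref{wr} is $1/n$ times a Wronskian of \eqref{schr}, and we compute it by letting $z\to+\infty$. The identity extends to all $k$ by analyticity. Finally, the expansion comes from that of $(k+p)^{-1}$, after a small shift of the contour if $k$ is close to $-\Gamma$.
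\end{proof}

We use three facts from potential theory. Recall also that two subharmonic functions which agree almost everywhere agree everywhere.

\begin{proposition}[{\cite[Theorems 3.2.12 and 3.2.13]{Ho}}]\label{comp}
Let $(f_n)$ be a sequence of subharmonic functions in a domain of $\C$, locally uniformly bounded from above. Either $f_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $f$. Along such a subsequence, $\partial f_n\to\partial f$ in $L^1_{\rm loc}$, and $\limsup\max_Ff_n\leq\max_Ff$ for every compact set $F$.
\end{proposition}

\begin{lemma}\label{cz}
Let $f$ be holomorphic in a fixed domain, let $\lambda\geq1$, and assume that $\lambda^{-1}\log|f|$ stays in a bounded subset of $L^1_{\rm loc}$. Then $f$ has $\cO(\lambda)$ zeros in any compact set $F$, and the area of $\{z\in F;\ |(\log f)''(z)|>y\}$ is $\cO(\lambda/y)$ for $y>0$.
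\end{lemma}

\begin{proof}
The first assertion follows by testing $\Delta\log|f|$ against a cut-off function. Locally we can then write $(\log f)''=-\sum_l(z-z_l)^{-2}+\cO(\lambda)$, the sum having $\cO(\lambda)$ terms. We conclude by the Calder\'on--Zygmund weak type $(1,1)$ inequality for the kernel $z^{-2}$ (see \cite[Chapter II]{Ste}).
\end{proof}

\begin{theorem}[{see \cite{ES}, \cite{EFS}}]\label{es}
Let $g,g_1,\dots,g_4\not\equiv-\infty$ be subharmonic functions in a domain of $\C$ such that $\max(g_l,g_{l'})=g$ whenever $l\neq l'$. Then $g_1+g_2+g_3+g_4-2g$ agrees almost everywhere with a subharmonic function.
\end{theorem}

\section{Distribution of the zeros: abstract results}\label{s3}

From now on $n$ runs through a sequence of positive real numbers tending to $+\infty$, and
\[
\theta(z,k):=zk+k^3/3 .
\]

\begin{definition}\label{adm}
A sequence of pairs of entire functions $(a_n,b_n)$ is admissible if:

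{\rm(H1)} $n^{-1}\log|f_n|\to0$ in $L^1_{\rm loc}(\C)$ for each of $f_n=a_n$, $f_n=b_n$ and $f_n=a_n\check a_n-b_n\check b_n$;

{\rm(H2)} for some positive numbers $\varepsilon_n\to0$, the function $\rho_n=b_n/a_n$ is holomorphic in $\{\im k>\varepsilon_n\}$, and satisfies there $|\rho_n(k)|\leq\exp\big(\varepsilon_nn(1+\im k)^3\big)$.
\end{definition}

Given an admissible sequence, we consider for large $n$ the entire functions
\[
\tau_n(z):=\tau\big[\rho_ne^{2in\theta(z,\cdot)}\big].
\]

\begin{theorem}\label{univ}
There is a subharmonic function $U$ on $\C$ such that, for every admissible sequence,
\[
n^{-2}\log|\tau_n|\longrightarrow U\qquad\text{in }L^1_{\rm loc}(\C).
\]
\end{theorem}

To describe $U$ we need the solution of the classical Boutroux equations.

\begin{proposition}[{see \cite{Ki}, \cite[Chapter 7]{FIKN}}]\label{bout}
If $z^3\notin\R$, there is exactly one number $E=E(z)\in\C$ such that the polynomial $(k^2+z)^2+E$ has four simple roots and all the periods of $\sqrt{(k^2+z)^2+E}\,dk$ are real. The function $E$ extends continuously to $\C$, with $E(z)=0$ for $z^3\leq0$ and $E(z)=-z^2$ for $z^3\geq0$.
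\end{proposition}

Put $\cS=\{z\neq0;\ \pi/3<|\arg z|\leq\pi\}$ and
\begin{equation}\label{dens}
\sigma(z):=\Big(\int_\C\frac{dA(k)}{|(k^2+z)^2+E(z)|}\Big)^{-1}\quad\text{for }z\in\cS,\qquad\sigma(z):=0\quad\text{for }z\notin\cS .
\end{equation}
Then $\sigma(z)>0$ when $z\in\cS$ and $z^3\notin\R$. By uniqueness, $E$ is positively homogeneous of degree $2$, so that $\sigma$ is positively homogeneous of degree $1$.

\begin{theorem}\label{ident}
We have $U(z)=-\frac16\re(zE(z))$ in $\cS$ and $U=0$ outside $\cS$. Moreover, $\frac1{2\pi}\Delta U=\sigma\,dA$.
\end{theorem}

\begin{corollary}\label{count}
For every admissible sequence, the following properties hold.

$i)$ For large $n$, $\tau_n$ has no zero in a given compact subset of $\{z\neq0;\ |\arg z|<\pi/3\}$.

$ii)$ If $W\subset\C$ is a bounded set whose boundary has zero area, the number of zeros of $\tau_n$ in $W$, counted with multiplicity, is $n^2\int_W\sigma\,dA+o(n^2)$.
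\end{corollary}

\section{Proof of Theorem \ref{univ}}\label{s4}

Fix a closed disc $\cB$ centered at the origin. For an admissible sequence and an integer $j\geq0$, put
\[
w_{n,j}=\rho_n\,\beta^je^{2in\theta(z,\cdot)} .
\]
We denote by $\tau_{n,j}$, $u_{n,j}$, $m_{n,j}$ and $\bm_{n,j}$ the corresponding objects of Proposition \ref{alg}, so that $\tau_{n,0}=\tau_n$. Below, $n$ is large and the constants are independent of $n$ and $j$.

\subsection{Estimate of the wave functions}

By (H2), if $z$ stays in a bounded set and $L$ is fixed, then
\begin{equation}\label{wb}
|w_{n,j}(p)|\leq|\beta(p)|^je^{Cn-n|p|^3/2},\qquad p\in\Gamma+i[-1/2,L].
\end{equation}
Since $n|p|^3+l/|p|\geq n^{1/4}l^{3/4}$, estimate \eqref{sing} gives $s_{l+1}(K)\leq\exp(Cn-cn^{1/4}l^{3/4})$. Therefore, on bounded sets,
\begin{equation}\label{upper}
\log|\tau_{n,j}(z)|\leq\sum_l\log(1+s_l(K))\leq Cn^2 .
\end{equation}

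Replacing $z$ by $z+T$, $T>0$, multiplies $|w_{n,j}|$ on $\Gamma$ by at most $e^{-2nT}$. By \eqref{wb}, we can thus fix $T,S>0$, depending only on $\cB$, such that $|w_{n,j}(p)|\leq e^{-n|p|^3/4}$ on $\Gamma$ in each of the cases
\begin{equation}\label{triv}
z\in\cB+T\ \text{ and }\ j\geq0;\qquad\qquad z\in\cB\ \text{ and }\ j\geq Sn .
\end{equation}
In these cases \eqref{series} and \eqref{glm} give $\tau_{n,j}=1+o(1)$, $m_{n,j}=1+o(1)$ and $\partial_zm_{n,j}=o(1)$, uniformly for $\im k\geq-1/2$.

\begin{lemma}\label{ode}
There are measurable functions $J_{n,j}:\cB\to[1,+\infty]$, uniformly bounded in $L^{7/6}(\cB)$, with the following property. If $J=J_{n,j}(z)$ is finite, then $\tau_{n,j}(z)\neq0$,
\begin{equation}\label{ub}
|u_{n,j}(z)|\leq n^2J^2,\qquad|\partial_zu_{n,j}(z)|\leq n^3J^3,
\end{equation}
and, for $k\neq0$ with $\im k\geq-1/2$,
\begin{equation}\label{mb}
|\bm_{n,j}(z,k)|\leq5(|k|+J)\exp\Big(3nJ|k|^{-1/2}+nT\big(|\im k|-\im k\big)\Big).
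\end{equation}
\end{lemma}

\begin{proof}
We omit the indices. Set
\[
\delta(z)=\sup\big\{d\in(0,1/n];\ |u|\leq d^{-2}\text{ in the disc }D(z,d)\big\},
\]
and $\delta=0$ on the zero set $Z$ of $\tau$. The function $\delta$ is $1$-Lipschitz, $|u|\leq\delta^{-2}$ and $|\partial_zu|\leq\delta^{-3}$.

Let $\cB'$ be a disc containing $\cB+[0,T]$, and let $\cB''$ be a larger concentric disc. Suppose that $z\in\cB'$, $\delta(z)<d<1/n$ and $\dist(z,Z)\geq2d$. Then $|u|^{1/2}$ is subharmonic in $D(z,2d)$ and exceeds $1/d$ somewhere in $D(z,d)$, so its mean over $D(z,2d)$ exceeds $1/(4d)$. It follows that
\[
\delta^{-1}\leq n+2\dist(\cdot,Z)^{-1}+4\mathcal M\big(\mathbf 1_{\cB''}|u|^{1/2}\big)\qquad\text{on }\cB',
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{upper} and $\tau(T)=1+o(1)$, Lemma \ref{cz} applies to $\tau$ with $\lambda=n^2$. It shows that $\dist(\cdot,Z)^{-1}$ and $|u|^{1/2}$ are $\cO(n)$ in weak $L^2(\cB'')$, and hence in $L^{7/4}(\cB'')$. Thus $(n\delta)^{-1}$ is bounded in $L^{7/4}(\cB')$, and
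\[
J(z):=(n\delta(z))^{-1}+\int_0^T(n\delta(z+y))^{-3/2}\,dy
\]
is bounded in $L^{7/6}(\cB)$. The bounds \eqref{ub} are clear.

Suppose that $J(z)<\infty$. As $\delta$ is Lipschitz, it does not vanish on the segment $z+[0,T]$. On this segment put
\[
\lambda=\max(n|k|,\delta^{-1}),\qquad N^2=|\psi|^2+\lambda^{-2}|\partial_z\psi|^2,\qquad\psi=e^{inkz}m .
\]
Equation \eqref{schr} gives, almost everywhere on the segment,
\[
|(\log N)'|\leq\frac{|\lambda^2-n^2k^2+u|}{2\lambda}+\frac{|\lambda'|}\lambda .
\]
Where $\lambda=n|k|$, the right hand side is at most $n|\im k|+\delta^{-2}/(2n|k|)$. Elsewhere it is at most $5/(2\delta)$. In both cases
\[
|(\log N)'|\leq n|\im k|+3n|k|^{-1/2}(n\delta)^{-3/2}.
\]
By \eqref{triv}, $N(z+T)\leq5|e^{ink(z+T)}|$. Integrating, and using $|\bm|\leq(|k|+J)|e^{-inkz}|N(z)$, we obtain \eqref{mb}.
\end{proof}

\subsection{Reduction to relative determinants of rank one}

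Since $\beta_{-k_0}=1/\beta$, Proposition \ref{alg} $i)$ yields
\begin{equation}\label{ratio}
\frac{\tau_{n,j+1}(z)}{\tau_{n,j}(z)}=m_{n,j}(z,k_0)=\frac1{m_{n,j+1}(z,-k_0)} .
\end{equation}
For $z\in\cB$ and $s>0$, put $j=\lfloor sn\rfloor$ and
\[
\gamma_n(z,s)=\frac1n\log\Big|\frac{\tau_{n,j+1}(z)}{\tau_{n,j}(z)}\Big|,\qquad J_n(z,s)=J_{n,j}(z)+J_{n,j+1}(z).
\]
Applying \eqref{mb} to both expressions in \eqref{ratio}, we get
\begin{equation}\label{dom}
|\gamma_n(z,s)|\leq CJ_n(z,s).
\end{equation}

\begin{proposition}\label{key}
Let $z\in\cB$ and $s>0$. There is a number $\gamma(z,s)$ such that $\gamma_n(z,s)\to\gamma(z,s)$ along every admissible sequence for which $J_n(z,s)$ is bounded.
\end{proposition}

This will be proved in the next subsection. Let us first deduce Theorem \ref{univ}. By telescoping, \eqref{triv} and \eqref{dom},
\begin{equation}\label{tele}
n^{-2}\log|\tau_n|=-\int_0^S\gamma_n(\cdot,s)\,ds+o(1)\qquad\text{in }L^1(\cB).
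\end{equation}
Compare term by term two admissible sequences, the second one being marked by a tilde. For $L>0$, let $F_n$ be the subset of $\cB\times(0,S)$ where $J_n+\widetilde J_{\tilde n}\leq L$. By \eqref{dom} and Proposition \ref{key} applied to subsequences, $\mathbf 1_{F_n}(\gamma_n-\widetilde\gamma_{\tilde n})$ is bounded and tends to $0$ pointwise. The complement of $F_n$ has measure $\cO(1/L)$, while $\gamma_n$ and $\widetilde\gamma_{\tilde n}$ are bounded in $L^{7/6}$. Letting $L\to\infty$, we find that $\gamma_n-\widetilde\gamma_{\tilde n}\to0$ in $L^1(\cB\times(0,S))$. By \eqref{tele},
\[
n^{-2}\log|\tau_n|-\tilde n^{-2}\log|\widetilde\tau_{\tilde n}|\longrightarrow0\qquad\text{in }L^1(\cB).
\]
Subsequences of admissible sequences are admissible. Hence $n^{-2}\log|\tau_n|$ is a Cauchy sequence in $L^1(\cB)$, and its limit is independent of the admissible sequence. As $\cB$ is arbitrary, Theorem \ref{univ} follows.

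\subsection{Proof of Proposition \ref{key}}

Fix $z\in\cB$ and $s\geq0$. On $\Omega=\C\setminus\{\pm k_0\}$ consider the odd harmonic function
\[
\phi(k)=\phi_s(k)=\im\theta(z,k)-\frac s2\log|\beta(k)| .
\]
For $k$ in the upper half-plane, put $\iota(k)=2$ if $k$ is below $\Gamma$, and $\iota(k)=3$ if $k$ is above $\Gamma$. We call \emph{configuration} a quadruple of subharmonic functions $g_1,\dots,g_4$ on $\Omega$ such that:

\smallskip
(C1) $g_2=\check g_1$ and $g_4=\check g_3$; for $l\neq l'$, we have $g_l+g_{l'}\geq0$, and $g:=\max(g_l,g_{l'})$ is independent of $l,l'$;

(C2) there is a constant $X$ such that $g_1+\phi\leq X$ and $g_{\iota}-\phi\leq X$ almost everywhere in the upper half-plane;

(C3) $\limsup\,(g_1+\phi)(k)\leq0$ as $k\to\pm\infty$ along the real axis.
\smallskip

For given $n,j$, let $e=\beta^{j/2}e^{in\theta(z,\cdot)}$, which is defined up to sign on $\Omega$, and put
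\begin{equation}\label{vec}
v_1=e\,\widehat\bm_{n,j}(k),\quad v_2=e^{-1}\widehat\bm_{n,j}(-k),\quad v_3=a_nv_2+b_nv_1,\quad v_4=\check a_nv_1+\check b_nv_2 .
\end{equation}
The functions $\log|v_l|$ are single-valued and subharmonic on $\Omega$, and $|e|=\exp(-n\phi_{j/n})$.

\begin{lemma}\label{exist}
Suppose that $j/n\to s$ and that $J_{n,j}(z)$ is bounded. Then, along a subsequence, the functions $n^{-1}\log|v_l|$ converge in $L^1_{\rm loc}(\Omega)$ to a configuration.
\end{lemma}

\begin{proof}
Insert \eqref{wb} and \eqref{mb} in \eqref{glm} and in its $z$-derivative. For some constant $X$, we get
\begin{equation}\label{glob}
|\bm_{n,j}(k)|\leq e^{Xn}(1+|k|)\big(1+\dist(k,-\Gamma)^{-1}\big),\qquad k\notin-\Gamma .
\end{equation}
The same argument on $\Gamma+iL$ gives $\log|\widehat\bm_{n,j}|\leq Cn$ on every compact set. By (H1), the functions $n^{-1}\log|v_l|$ are therefore locally uniformly bounded from above.

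By \eqref{wr}, each of the six determinants $[v_l,v_{l'}]:=\det(v_l,v_{l'})$, $l<l'$, equals $\pm2ik$ times one of
\[
1,\quad a_n,\quad b_n,\quad\check a_n,\quad\check b_n,\quad a_n\check a_n-b_n\check b_n .
\]
Thus $n^{-1}\log|[v_l,v_{l'}]|\to0$ in $L^1_{\rm loc}$. In particular no $n^{-1}\log|v_l|$ tends to $-\infty$ along a subsequence. By Proposition \ref{comp}, we may assume that these functions converge to subharmonic functions $g_l$, and that all the convergences also hold almost everywhere. The relations
\[
|[v_l,v_{l'}]|\leq|v_l|\,|v_{l'}|,\qquad[v_l,v_{l'}]\,v_{l''}=[v_{l''},v_{l'}]\,v_l+[v_l,v_{l''}]\,v_{l'}
\]
give $g_l+g_{l'}\geq0$ and $g_{l''}\leq\max(g_l,g_{l'})$ for $l\neq l'$. The symmetries are clear from \eqref{vec}. This proves (C1).

In the upper half-plane $v_1=e\,\bm_{n,j}(k)$. Moreover $v_2=e^{-1}\bm_{n,j}(-k)$ below $\Gamma$, and $v_3=a_ne^{-1}\bm_{n,j}(-k)$ above $\Gamma$ by \eqref{jump}. So (C2) follows from \eqref{glob}.

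Finally, \eqref{mb} gives $g_1+\phi\leq C|k|^{-1/2}+2T|\im k|$ almost everywhere in $\{|\im k|<1/2,\ k\neq0\}$. The left hand side is subharmonic and the right hand side is continuous, so the inequality holds everywhere in this set. This implies (C3).
\end{proof}

The next lemma says that a configuration is a harmonic map into a tree made of four half-lines. The uniqueness rests on the subharmonicity of the distance between two such maps, a principle known from \cite{GS} which is elementary in our setting.

\begin{lemma}\label{rigid}
There is at most one configuration. Its components are continuous and satisfy $|g_l|=g$. The open sets $D_l=\{g_l<0\}$ are disjoint, their union is $\{g>0\}$, and $g$ is harmonic in each of them.
\end{lemma}

\begin{proof}
By (C1), at each point at least three of the $g_l$ are equal to $g$. Hence
\[
h:=g_1+g_2+g_3+g_4-2g=\min_{l\neq l'}(g_l+g_{l'})\geq0 .
\]
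This function is even, and $h\leq2X$ almost everywhere by (C2). By Theorem \ref{es} it agrees almost everywhere with a bounded subharmonic function on $\Omega$. Such a function extends across $\pm k_0$, and is therefore a constant $c\geq0$. The identity $\sum g_l=2g+c$ then holds everywhere, both sides being subharmonic. For real $k$ we deduce
\[
c\leq(g_1+\phi)(k)+(g_1+\phi)(-k),
\]
and (C3) gives $c=0$.

Thus, at each point, three of the $g_l$ are equal to $g\geq0$ and the fourth is equal to $-g$. The sets $D_l$ are open by upper semicontinuity, they are disjoint, and their union is $\{g>0\}$. In $D_l$ both $g$ and $-g=g_l$ are subharmonic, so $g$ is harmonic. At its zeros $g$ is continuous, being non-negative and upper semicontinuous. It follows that all the $g_l$ are continuous.

Let $(\tilde g_l)$ be a second configuration, and put $d=\max_l|g_l-\tilde g_l|$. This function is even and continuous, and
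\begin{equation}\label{dist}
d=|g_l-\tilde g_l|\qquad\text{on }D_l\cup\widetilde D_l .
\end{equation}
Suppose that $d(k)>0$. Exchanging the two configurations if necessary, we have $k\in D_l$ for some $l$. If $\tilde g_l(k)>g_l(k)$, then $d=\tilde g_l-g_l$ is subharmonic near $k$. Otherwise $k\in D_l\cap\widetilde D_l$, and $d$ is harmonic near $k$. So $d$ is subharmonic on $\Omega$.

Consider a point where the inequalities (C2) hold for both configurations, with the same $X$. Since $g_1+g_\iota\geq0$, we have there $|g_1+\phi|\leq X$ and $|g_\iota-\phi|\leq X$, and likewise for $\tilde g_1,\tilde g_\iota$. If the point belongs to $D_1\cup D_\iota\cup\widetilde D_1\cup\widetilde D_\iota$, then $d\leq2X$ by \eqref{dist}. If it does not, then $g=\frac12(g_1+g_\iota)\leq X$ and $\tilde g\leq X$, so again $d\leq2X$. Hence $d$ is bounded, and therefore constant. By (C3), the same argument applies at large real $k$, with $\iota=2$ and $X$ arbitrarily small. We conclude that $d=0$.
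\end{proof}

We can now prove Proposition \ref{key}. Let $s>0$, and suppose that $J_n(z,s)$ is bounded. By Lemmas \ref{exist} and \ref{rigid}, there is exactly one configuration, and it depends only on $z$ and $s$. Put $G=g_1+\phi$. Since $\phi\to+\infty$ at $k_0$, and $k_0$ is below $\Gamma$, condition (C2) shows that $D_1$ contains a punctured neighborhood of $k_0$. There $G$ is harmonic and bounded, and $G+\check G=g_1+g_2=0$. So $G$ extends harmonically across $\pm k_0$, and
\[
G(k_0)+G(-k_0)=0 .
\]
Let $j=\lfloor sn\rfloor$. The functions $n^{-1}\log|\widehat\bm_{n,j}|$ and $n^{-1}\log|\widehat\bm_{n,j+1}|$ are subharmonic on $\C$ and locally uniformly bounded from above. By the two lemmas, both converge to $G$ in $L^1_{\rm loc}$. Proposition \ref{comp} and the two expressions in \eqref{ratio} now give
\[
\limsup\gamma_n(z,s)\leq G(k_0),\qquad\limsup\big(-\gamma_n(z,s)\big)\leq G(-k_0)=-G(k_0).
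\]
This proves Proposition \ref{key} with $\gamma(z,s)=G(k_0)$.

\section{Proof of Theorem \ref{ident} and its corollary}\label{s5}

In this section $j=s=0$ and $\phi=\im\theta(z,\cdot)$. Outside a large disc, the set $\{\phi>0\}$ has three components, which we call valleys. They contain the ends of the rays $\arg k=\pi/6$, $5\pi/6$ and $-\pi/2$.

\begin{lemma}\label{free}
$i)$ For every admissible sequence, $\tau_n\to1$ locally uniformly in $\{z\neq0;\ |\arg z|<\pi/3\}$.

$ii)$ If $z\in\cS$ and $z^3\notin\R$, then the valley of direction $-\pi/2$ is connected in $\{\phi>0\}$ to one of the other two.
\end{lemma}

\begin{proof}
For $|\arg z|<\pi/3$ and $y\in\R$,
\begin{equation}\label{saddle}
\im\theta(z,i\sqrt z+y)=\tfrac23\re z^{3/2}+y^2\re\sqrt z>0 .
\end{equation}
By (H2), we can replace $\Gamma$ by the line $i\sqrt z+\R$ in each term of \eqref{series}. On this line the $L^1$ norm of $w_{n,0}$ tends to $0$, and Hadamard's inequality gives $i)$.

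By \eqref{saddle}, the same line joins the valleys of directions $\pi/6$ and $5\pi/6$ inside $\{\phi>0\}$. Since $\theta(\epsilon z,\epsilon^{-1}k)=\theta(z,k)$ for $\epsilon=e^{\pm2i\pi/3}$, we obtain $ii)$ by rotation.
\end{proof}

By Theorem \ref{univ}, we may compute $U$ with the admissible sequence $a_n=2$, $b_n=1$, which corresponds to a self-similar solution of \eqref{kdv}. We use this sequence until the end of the proof of Theorem \ref{ident}. Its wave function satisfies the following isomonodromy equation, in which primes denote derivatives in $k$.

\begin{lemma}\label{iso}
Assume that $\tau_n(z)\neq0$, and put $u=u_{n,0}$, $y=e^{in\theta}\widehat m_{n,0}$ and
\[
Q=k^2+z+\frac u{2n^2},\qquad\alpha=-\frac{\partial_zu}{4n^2},\qquad E_n=-\frac2{n^2}\partial_z\log\tau_n .
\]
Then
\begin{gather}
ky'=Q\,\partial_zy+\alpha y,\label{lax}\\
y''-\frac{2k}Q\,y'+\Big(n^2\big((k^2+z)^2+E_n\big)+\frac{2\alpha}Q\Big)y=0 .\label{scalar}
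\end{gather}
\end{lemma}

\begin{proof}
By \eqref{wr}, the Wronskian of $y$ and $\check y$ in the variable $z$ is $-2ink$. Hence there are entire functions $Q,\alpha$ of $k$ such that \eqref{lax} holds for both $y$ and $\check y$, and
\[
Q=\frac i{2n}\big(y\,(\check y)'-\check y\,y'\big).
\]
This function is even. As $\rho_n$ is constant, it is unchanged if $\check y$ is replaced by $\check y+\rho_ny$. By \eqref{jump}, we may therefore replace $y$ and $\check y$ by $e^{in\theta}m$ and $e^{-in\theta}\check m$ in the closed upper half-plane. This gives $Q=(k^2+z)m\check m+\cO(k^{-2})$. From \eqref{wr} and $2in\,\partial_zm_1=u$, we get $m\check m=1+u/(2n^2k^2)+\cO(k^{-3})$. Liouville's theorem yields the stated value of $Q$.

By \eqref{lax} and \eqref{schr}, the vectors $(y,\partial_zy)$ and $(\check y,\partial_z\check y)$ solve $kY'=\mathcal AY$, where
\[
\mathcal A=\begin{pmatrix}\alpha&Q\\ Q(u-n^2k^2)+\partial_z\alpha&\ \alpha+\partial_zQ\end{pmatrix}.
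\]
Their determinant is $-2ink$. Thus the trace of $\mathcal A$ is $1$, which gives $\alpha$, and $\det\mathcal A$ vanishes at $k=0$. Now $\det\mathcal A$ is an even polynomial with leading terms $n^2(k^6+2zk^4)$, so $\det\mathcal A=n^2k^2((k^2+z)^2+E_n)$ for some number $E_n$. Eliminating $\partial_zy$ from the system, we obtain \eqref{scalar}. Finally, we insert $y'/y=in(k^2+z)-m_1k^{-2}+\cO(k^{-3})$, $k\to+\infty$, in \eqref{scalar}. The constant term gives $n^2E_n=2in\,m_1=-2\partial_z\log\tau_n$.
\end{proof}

\begin{lemma}\label{grad}
For almost every $z\in\cS$, we have $-4\partial U(z)=E(z)$.
\end{lemma}

\begin{proof}
Put $E_*=-4\partial U$. By Theorem \ref{univ} and Proposition \ref{comp}, $E_n\to E_*$ in $L^1_{\rm loc}$, hence almost everywhere along a subsequence. By Fatou's lemma, for almost every $z\in\cB$, the numbers $J_{n,0}(z)$ are bounded along a further subsequence. Fix such a point $z\in\cS$ with $z^3\notin\R$. Let $(g_l)$ be the configuration given by Lemma \ref{exist}, and let $P(k)=(k^2+z)^2+E_*(z)$.

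By \eqref{ub}, we have $\alpha=\cO(n)$, and we may assume that the polynomials $Q$ converge. Then \eqref{lax} gives $|y|\leq|v_1|\leq C(|y|+|y'|)$ locally away from two points. By Cauchy's estimate and Proposition \ref{comp}, $n^{-1}\log|y|\to g_1$, and so $y'/(ny)\to2\partial g_1$ in $L^1_{\rm loc}$. Lemma \ref{cz} with $\lambda=n$ shows that $n^{-2}(y'/y)'\to0$ locally in measure. Dividing \eqref{scalar} by $n^2y$, and recalling that $g=|g_1|$, we obtain
\begin{equation}\label{hopf}
(2\partial g)^2=-P\qquad\text{almost everywhere.}
\end{equation}

Near a point of $\Omega$ where $P\neq0$, use the coordinate $\xi=\int\sqrt P\,dk$. By \eqref{hopf}, $g$ is a function of $\im\xi$ alone, with slopes $\pm1$. It is convex, non-negative, and affine where it is positive. So $g=|\im\xi+c|$ for a unique real constant $c$. Consequently, on the Riemann surface of $\sqrt P$ over $\Omega\cap\{P\neq0\}$, the form $\im(\sqrt P\,dk)$ has a single-valued primitive, whose modulus is $g$. Note also that $g(0)=0$, because $g_1(0)=g_2(0)$, $g_3(0)=g_4(0)$, and the sets $D_l$ are disjoint.

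The polynomial $P$ has a multiple root only if $E_*(z)=0$ or $E_*(z)=-z^2$. In the first case $g=|\phi|$, so each component of $\{\phi>0\}\cap\Omega$ lies in a single $D_l$. By (C1) and (C2), the two upper valleys meet $D_1$ and the lower one meets $D_4$. This contradicts Lemma \ref{free} $ii)$. In the second case $g=|\frac13\im(k^2+2z)^{3/2}+c|$ on both sheets, so $c=0$. Then $g(0)=0$ gives $z^3\geq0$, which is excluded.

Hence $P$ has four simple roots and $\sqrt P\,dk$ has real periods. By Proposition \ref{bout}, $E_*(z)=E(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
By Lemmas \ref{free} and \ref{grad}, $-4\partial U=\mathbf 1_\cS E$ almost everywhere, and $U=0$ for $|\arg z|<\pi/3$. The function $\mathbf 1_\cS E$ is continuous by Proposition \ref{bout}. So $U\in C^1(\C)$, and the formula for $U$ follows by integration along rays. Moreover, the positive measure
\[
\frac1{2\pi}\Delta U=-\frac1{2\pi}\bar\partial(\mathbf 1_\cS E)
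\]
does not charge the lines $\{z^3\in\R\}$, since the flux of $\nabla U$ through the boundary of a rectangle tends to $0$ with its width.

Let $z\in\cS$, $z^3\notin\R$, and $P=(k^2+z)^2+E(z)$. Denote by $\Pi_l$, $\omega_l$ and $\eta_l$, $l=1,2$, the periods of
\[
\sqrt P\,dk,\qquad\frac{dk}{\sqrt P},\qquad\frac{(k^2+z)\,dk}{\sqrt P}
\]
over a basis of cycles. Then $d\Pi_l=\eta_l\,dz+\frac12\omega_l\,dE$. As $\omega_1,\omega_2$ are independent over $\R$, the implicit function theorem applied to $\im\Pi_1=\im\Pi_2=0$ shows that $E$ is smooth near $z$. Since $\Pi_l$ is real, $\bar\partial\Pi_l=\overline{\partial\Pi_l}$, that is,
\[
\tfrac12\omega_l\,\bar\partial E=\bar\eta_l+\tfrac12\bar\omega_l\,\overline{\partial E},\qquad l=1,2 .
\]
Eliminating $\overline{\partial E}$, we get
\[
\tfrac12|\bar\partial E|\,|\omega_1\bar\omega_2-\omega_2\bar\omega_1|=|\eta_1\omega_2-\eta_2\omega_1| .
\]
By Riemann's bilinear relations, $|\omega_1\bar\omega_2-\omega_2\bar\omega_1|=4\int_\C|P|^{-1}dA$, and the right hand side equals $4\pi$, each of the two points at infinity contributing $2\pi$. Thus $|\bar\partial E|=2\pi\sigma$, which completes the proof.
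\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Part $i)$ follows from Lemma \ref{free} $i)$. The counting measure of the zeros of $\tau_n$ is $\frac1{2\pi}\Delta\log|\tau_n|$. After division by $n^2$, it converges vaguely to $\sigma\,dA$ by Theorems \ref{univ} and \ref{ident}. This gives $ii)$.
\end{proof}

\section{Application to the poles of solutions of the KdV equation}\label{s6}

Let $q$ be real and satisfy \eqref{decay}. By \cite{Bou}, the Cauchy problem \eqref{kdv} is globally well posed in $L^2(\R)$. In particular, the solution $u(\cdot,t)\in L^2(\R)$ depends continuously on $q\in L^2(\R)$.

We recall the scattering data of $-\partial_x^2+q$ (see \cite{DT}). Let $\mu(x,k)$ be the solution of
\begin{equation}\label{volt}
\mu(x,k)=1+\int_{-\infty}^x\frac{e^{2ik(x-y)}-1}{2ik}\,q(y)\mu(y,k)\,dy,
\end{equation}
and put
\[
a(k)=k-\frac1{2i}\int_\R q(y)\mu(y,k)\,dy,\qquad b(k)=\frac1{2i}\int_\R e^{-2iky}q(y)\mu(y,k)\,dy .
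\]
The transmission coefficient is $k/a(k)$, the right reflection coefficient is $\rho=b/a$, and
\begin{equation}\label{unit}
a\check a-b\check b=-k^2 .
\end{equation}

\begin{lemma}\label{data}
The functions $a,b$ are entire, and for every $\varepsilon>0$,
\begin{equation}\label{growth}
|a(k)|+|b(k)|\leq C_\varepsilon(1+|k|)\,e^{\varepsilon|\im k|^3}.
\end{equation}
If $q$ has compact support, the exponential can be replaced by $e^{C|\im k|}$. Moreover $a(k)=k+\cO(1)$ for $\im k\geq0$, and $b\not\equiv0$ if $q\neq0$.
\end{lemma}

\begin{proof}
The Neumann series of \eqref{volt} converges locally uniformly in $k$. For $|k|\geq1$ it gives $|\mu|\leq C$ if $\im k\geq0$, and in general
\[
|\mu(x,k)|\leq1+Ce^{2|\im k||x|}\int_\R e^{2|\im k||y|}|q(y)|\,dy .
\]
The estimates follow from \eqref{decay} and the inequality $4|\im k||y|\leq M|y|^{3/2}+CM^{-2}|\im k|^3$. If $b\equiv0$, then $a$ has no zero in $\C\setminus\{0\}$ by \eqref{unit}. So $q$ is reflectionless and has no bound states, and $q=0$ by the uniqueness theorem of inverse scattering \cite{DT}.
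\end{proof}

For $t>0$ and $r>0$ large, put
\begin{equation}\label{tau}
\tau(x,t):=\tau\big[\,p\mapsto\rho(rp)\,e^{2irpx+8ir^3p^3t}\,\big].
\end{equation}
By \eqref{series} and Cauchy's theorem, this entire function of $x$ does not depend on $r$. The following representation is known in greater generality (see \cite{Ry1}, \cite{Ry2}).

\begin{proposition}\label{dyson}
For $t>0$, we have $u(x,t)=-2\partial_x^2\log\tau(x,t)$.
\end{proposition}

\begin{proof}
For $q\in C_0^\infty(\R)$, the classical formula of \cite{Dy}, \cite{GGKM} states that $u=-2\partial_x^2\log\det(I+H)$. Here $H$ is the operator on $L^2(\R_+)$ with kernel $F(2x+y+y')$, where
\[
F(y)=\frac1{2\pi}\int_{\R+ir}\rho(k)e^{iky+8ik^3t}\,dk .
\]
The line of integration passes above the poles of $\rho$, which accounts for the bound states. It can be deformed to $r\Gamma$. Since $\int_0^\infty e^{i(k+p)y}dy=i/(k+p)$, the identity $\det(I+AB)=\det(I+BA)$ gives $\det(I+H)=\tau(x,t)$.

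In general, we approximate $q$ by real functions in $C_0^\infty(\R)$, in all the norms \eqref{decay}. The solutions converge in $L^2(\R)$. The estimates of Lemma \ref{data} hold uniformly, so the determinants \eqref{tau} converge locally uniformly in $x\in\C$. Their limit tends to $1$ as $x\to+\infty$, so it is not identically zero, and the formula follows.
\end{proof}

Thus $u(\cdot,t)$ is meromorphic on $\C$. At each pole $x_0$ we have $u=2\nu(x-x_0)^{-2}+\cO(1)$, where $\nu$ is the order of the zero of $\tau(\cdot,t)$. We call $\nu$ the multiplicity of the pole, and we denote by $\cN_t(W)$ the number of poles in $W\subset\C$, counted with multiplicity.

\begin{theorem}\label{main}
Let $q\neq0$ be real and satisfy \eqref{decay}, and let $t>0$.

$i)$ For every $\varepsilon>0$, $u(\cdot,t)$ has only finitely many poles in the sector $|\arg x|\leq\pi/3-\varepsilon$.

$ii)$ If $W\subset\C$ is a bounded set whose boundary has zero area, then, with $\sigma$ given by \eqref{dens},
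\[
\cN_t(RW)=\frac{R^3}{12\,t}\Big(\int_W\sigma\,dA+o(1)\Big),\qquad R\to+\infty .
\]
In particular, \eqref{weyl} holds with
\[
c_0=\frac1{36}\int_{\pi/3}^{5\pi/3}\sigma(e^{i\varphi})\,d\varphi>0 .
\]

$iii)$ If $q$ has compact support, the $o(1)$ in $ii)$ is uniform with respect to $t\in(0,t_0]$, for every $t_0>0$.
\end{theorem}

\begin{proof}
Let $R$ run through a sequence tending to $+\infty$, and put
\[
r=\Big(\frac R{12t}\Big)^{1/2},\qquad n=rR=12\,t\,r^3,\qquad a_n(k)=a(rk),\qquad b_n(k)=b(rk).
\]
Then $\tau(Rz,t)=\tau_n(z)$ by \eqref{tau}, and $n^2=R^3/(12t)$.

Let $f$ be one of the functions $a$, $b$, $a\check a-b\check b$. It is not identically zero, by Lemma \ref{data} and \eqref{unit}. By \eqref{growth}, $\log|f(rk)|\leq o(n)$ locally uniformly in $k$. The mean value of $\log|f(r\,\cdot)|$ over a disc centered at $0$ is non-decreasing in $r$, hence bounded from below. This gives (H1). Condition (H2) follows from Lemma \ref{data}. Parts $i)$ and $ii)$ are now consequences of Corollary \ref{count}, and the value of $c_0$ comes from the homogeneity of $\sigma$.

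For $iii)$, let $t\in(0,t_0]$ vary with $R$. We still have $r\to+\infty$ and $r/n=1/R\to0$. By the bound of exponential type in Lemma \ref{data}, the sequence is again admissible.
\end{proof}

Since $\sigma>0$ almost everywhere in $\cS$, we can also describe the directions in which the solution is holomorphic at infinity.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, every open sector with vertex $0$ which meets $\cS$ contains infinitely many poles of $u(\cdot,t)$.
\end{corollary}

\section{Necessity of the non-degeneracy assumptions}\label{s7}

The three conditions in (H1) express that the four vectors \eqref{vec} are pairwise independent up to subexponential factors. For scattering data they hold automatically, but the abstract results need each of them.

\begin{proposition}
Corollary \ref{count} $ii)$ becomes false if any one of the three conditions in {\rm(H1)} is removed.
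\end{proposition}

\begin{proof}
The pair $(a_n,b_n)=(2e^{-2ink},1)$ violates only the first condition, and the pair $(2,e^{2ink})$ violates only the second. In both cases $\rho_n=\frac12e^{2ink}$ satisfies (H2), and $\tau_n(z)$ is the determinant of the admissible pair $(2,1)$ evaluated at $z+1$. The limit density is then $\sigma(z+1)$, which differs from $\sigma(z)$.

The pair $(1,1)$ violates only the third condition. As in the proof of Proposition \ref{dyson}, $\tau_n(z)=\det(I+H_x)$, where $H_x$ is the operator on $L^2(\R_+)$ with kernel $\operatorname{Ai}(x+y+y')$ and $x=(2n)^{2/3}z$. By \cite{TW},
\[
\partial_x^2\log\det(I-H_x^2)=-v(x)^2,
\]
where $v$ is the Hastings--McLeod solution of the second Painlev\'e equation. This solution has no pole in the sector $|\arg(-x)|\leq\pi/3$ (see \cite{HXZ}). Hence $\tau_n$ has no zero in that sector, although $\sigma$ is positive almost everywhere in it.
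\end{proof}

\end{document}
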